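\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=1.03in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
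\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\FPdim}{\mathsf{FPdim}}

\begin{document}

\title[Ribbon structures on local modules]{Self-dual modules and ribbon structures on categories of local modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a simple commutative algebra in a modular tensor category $\C$, not necessarily semisimple. We show that ribbon structures on the category of local $A$-modules correspond bijectively to self-dual invertible $A$-modules on which the twist of $\C$ is a scalar. The known sufficient condition for modularity, that $A$ be symmetric Frobenius, says that $A$ itself is such a module. We also classify all pivotal and ribbon structures on the local modules when $\C$ is an arbitrary ribbon finite tensor category, and deduce that a ribbon structure always exists if $\C$ has odd Frobenius--Perron dimension. Finally, we realize every non-degenerate braided finite tensor category as the category of local modules over an algebra of dimension two in a modular tensor category. In particular, every Witt class contains a modular tensor category.
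\end{abstract}

\maketitle

\section{Introduction}

One of the main ways to produce new chiral conformal field theories is to extend a vertex operator algebra (VOA) $V$ to a larger one, $W$. When $\C=\Rep(V)$ is a braided tensor category, $W$ is a commutative algebra $A$ in $\C$, and $\Rep(W)$ is the category $\C_A^{\loc}$ of local $A$-modules \cite{KO,HKL,CKM}. For applications to topological field theory one wants this category to be a modular tensor category (MTC), that is, a non-degenerate ribbon finite tensor category (FTC). We study the following problem.

\begin{question*}
Let $A$ be a commutative algebra in a ribbon FTC $\C$ with twist $\theta$. Exactly when does $\C_A^{\loc}$ admit a pivotal, ribbon or modular structure, and what are all such structures?
\end{question*}

Rigidity and non-degeneracy are understood. The category $\C_A^{\loc}$ is an FTC precisely when $A$ is simple \cite{SY1,CSZ}, and its M\"uger center $(\C_A^{\loc})'$ was computed in \cite{SY2}. For ribbon structures there are sufficient conditions. Extending \cite{KO,LW}, Shimizu and Yadav \cite[Theorem~B]{SY1} proved that $\C_A^{\loc}$ is ribbon if
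\begin{equation}\label{eq:SY}
  \theta_A=\id_A \quad\text{and}\quad A^*\in(\C_A^{\loc})' .
\end{equation}
When $\C$ is an MTC, this means that $A$ is symmetric Frobenius. The later criteria \cite[Corollary~4.5]{SY2} and \cite[Theorem~3.15]{SY4} have hypotheses of the same kind.

Condition \eqref{eq:SY} decides whether $\theta$ \emph{itself} is a ribbon structure on $\C_A^{\loc}$. It is not necessary for modularity, as the Lagrangian algebras in \cite[\S5.3]{SY1} show. Nor can it always be arranged by changing $\theta$, even in the semisimple case, since there are non-pivotal fusion categories with modular center \cite{NP}. In this article we give necessary and sufficient conditions.

\subsection*{Main results}
We work over an algebraically closed field of any characteristic. Notation is fixed in Section~\ref{sec:prelim}. In particular, an $A$-module $L$ has a dual $L^*$ in $\C$ and a dual $L^\dagger$ with respect to $\otimes_A$.

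\underline{Modularity}:
The idea is to let another module play the role of $A$. Call a nonzero $A$-module $L$ \emph{admissible} if $\theta_L$ is $A$-linear. Such a module need not be local. We say that it \emph{induces} a twist $\vartheta$ on $\C_A^{\loc}$ if
\begin{equation}\label{eq:induce}
  \theta_{L\otimes_A N}=\theta_L\otimes_A\vartheta_N \qquad (N\in\C_A^{\loc}).
\end{equation}

\begin{introthm}\label{thm:A}
Let $A$ be a commutative algebra in an MTC $\C$. Then $\C_A^{\loc}$ admits the structure of an MTC if and only if $A$ is simple and there is an $A$-module $L$ such that
\[
  \FPdim_{\C}(L)=\FPdim_{\C}(A),\qquad \theta_L \text{ is a scalar},\qquad L^*\cong L \text{ as $A$-modules}.
\]
For simple $A$, formula \eqref{eq:induce} gives a bijection between the isomorphism classes of such modules and the ribbon structures on $\C_A^{\loc}$. If the condition $L^*\cong L$ is dropped, it gives a bijection with the twists, or equivalently the pivotal structures.
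\end{introthm}

The case $L=A$ is the modularity theorem of \cite{SY1}. The first condition says that $L$ is invertible, and the third then says that $L\otimes_AL\cong A^*$. Thus $A^*$ need not be trivial; it has to possess an admissible square root.

\underline{Degenerate categories}:
If $\C$ is degenerate, it may contain no admissible module. We therefore also allow modules in the Drinfeld center $\Z(\C)\supset\C$, to which $\theta$ extends canonically. We say that an $A$-module \emph{centralizes} $\C_A^{\loc}$ if it is local and has trivial double braiding over $A$ with every object of $\C_A^{\loc}$.

\begin{introthm}\label{thm:B}
Let $\C$ be a ribbon FTC and $A$ a simple commutative algebra in $\C$.
\begin{enumerate}
\item[\textup{(a)}] Every twist $\vartheta$ on $\C_A^{\loc}$ is induced by an admissible $A$-module in $\Z(\C)$. The module can be chosen in $\C$ if and only if $\vartheta_{X\otimes A}=\theta_X\otimes\id_A$ for all $X\in\C'$.
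\item[\textup{(b)}] For admissible $A$-modules $L,L_1,L_2$ in $\Z(\C)$, we have
\begin{center}
{\small
\begin{tabular}{c c c}
$L$ induces a twist & $\iff$ & $L\otimes_AL^\dagger$ centralizes $\C_A^{\loc}$,\\
$L$ induces a ribbon structure & $\iff$ & $(L\otimes_AL)^*$ centralizes $\C_A^{\loc}$,\\
$L_1$ and $L_2$ induce the same twist & $\iff$ & $L_1\otimes_AL_2^\dagger$ centralizes $\C_A^{\loc}$.
\end{tabular}}
\end{center}
\end{enumerate}
\end{introthm}

For $L=A$, admissibility and the second line of (b) amount to \eqref{eq:SY}. Part (b) does not need finiteness and is proved in Section~\ref{sec:induced}. The main work is part (a), proved in Section~\ref{sec:existence}. We deduce Theorem~\ref{thm:A} in Section~\ref{sec:modular}.

Two consequences are worth pointing out. First, if $\FPdim(\C)$ is odd, then $\C_A^{\loc}$ is ribbon for \emph{every} simple commutative algebra $A$ (Corollary~\ref{cor:odd}). This applies to small quantum groups at roots of unity of odd order. Second, the obstruction is real even for VOAs: a simple extension of the square of the triplet VOA $\W(2)$ has a rigid non-degenerate module category with no ribbon structure (Example~\ref{ex:triplet}).

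\underline{The categories that occur}:
Since $\C_A^{\loc}$ need not be modular, it is natural to ask which properties it does inherit from an MTC. In Section~\ref{sec:Witt} we show that non-degeneracy is the only one.

\begin{introthm}\label{thm:C}
For every non-degenerate braided FTC $\D$ there are an MTC $\C$ and a simple commutative algebra $A\in\C$ with $\FPdim_\C(A)=2$ such that $\C_A^{\loc}\simeq\D$ as braided tensor categories. In particular, every non-degenerate braided FTC is Witt equivalent to an MTC.
\end{introthm}

\subsection*{Outlook}
For a VOA extension $V\subset W$, the twist $e^{2\pi iL_0}$ is trivial on $W$, so admissible modules are ordinary $W$-modules. If $\Rep(V)$ is an MTC with this twist and $W$ is simple, Theorem~\ref{thm:A} says that $\Rep(W)$ admits a modular structure exactly when some invertible $W$-module is self-contragredient. For categories that are not finite our conditions remain sufficient, but we do not prove that they are necessary. Some further questions are collected in \S\ref{subsec:questions}.


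\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{EGNO,SY1} and suppress associativity and unit constraints. The base field is $\kk$. Tensor subcategories are full and closed under subquotients. In a tensor category, tensoring with a nonzero object is exact and faithful.

\subsection{Twists}\label{subsec:twists}
Let $\C$ be a braided tensor category with braiding $c$, and put $\Omega_{X,Y}=c_{Y,X}c_{X,Y}$. We write $\overline{\C}$ for $\C$ with the reversed braiding and $\C'$ for the M\"uger center. A \emph{twist} is a natural automorphism $\theta$ of $\id_\C$ with $\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)\Omega_{X,Y}$. If $\fu$ denotes the Drinfeld isomorphism, then $\theta\mapsto\fu\theta$ is a bijection from twists to pivotal structures. A pivotal structure on $\C$ lifts to $\Z(\C)$, so a twist on $\C$ extends along the braided embedding $\C\to\Z(\C)$, $X\mapsto(X,c_{X,-})$.

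For a natural endomorphism $\nu$ of $\id_\C$, define another one by $\nu^!_{X^*}=(\nu_X)^*$. Naturality of $\fu$ gives $\nu^{!!}=\nu$. If $\theta$ is a twist then so is $\theta^!$, and $\theta$ is a \emph{ribbon structure} if $\theta^!=\theta$.

\subsection{Modules over a commutative algebra}\label{subsec:modules}
Let $A$ be a haploid commutative algebra in $\C$ such that ${}_A\C_A$ is rigid. A right module $(M,a_M)$ is regarded as a bimodule with left action $a_Mc_{A,M}$. It is \emph{local} if $a_M\Omega_{M,A}=a_M$. By \cite[Theorem~3.8]{SY1}, $\C_A$ is a tensor category and $\C_A^{\loc}$ is a tensor subcategory. We write $\pi_{M,N}:M\otimes N\to M\otimes_AN$ for the projection, so that $\pi_{M,A}=a_M$.

\subsubsection*{Half-braidings}
Let $F(X)=X\otimes A$ be the free module functor. For $N\in\C_A$ and a morphism $\iota:X\to N$ in $\C$, let $\tilde\iota:F(X)\to N$ be its $A$-linear extension. Under the identifications $F(X)\otimes_AL=X\otimes L$ and $L\otimes_AF(X)=L\otimes X$, we have
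\begin{equation}\label{eq:tilde}
  \tilde\iota\otimes_A\id_L=\pi_{N,L}(\iota\otimes\id_L),\qquad
  \id_L\otimes_A\tilde\iota=\pi_{L,N}(\id_L\otimes\iota).
\end{equation}
Faithfulness of $L\otimes_A-$ thus gives the following cancellation rule:
\begin{equation}\label{eq:cancel}
  L\neq0 \ \text{ and }\ \pi_{L,N}(\id_L\otimes\iota)=0\quad\Longrightarrow\quad\iota=0 .
\end{equation}
A local module $N$ and a free module $F(X)$ have half-braidings in $\C_A$, given by
\begin{equation}\label{eq:half}
  \sigma^N_L\,\pi_{N,L}=\pi_{L,N}\,c_{N,L},\qquad \sigma^{F(X)}_L=c_{L,X}^{-1}\qquad(L\in\C_A).
\end{equation}
These define braided tensor functors $\C_A^{\loc}\to\Z(\C_A)$ and $\overline{\C}\to\Z(\C_A)$ whose images centralize each other; see \cite[\S8.8]{EGNO} and \cite{SY2}.

\subsubsection*{The two dualities}
The left dual $M^*$ in $\C$ of an $A$-module $M$ is an $A$-module, with $\Hom_A(W,M^*)\cong\Hom_\C(W\otimes_AM,\unit)$, and $M\mapsto M^*$ is an anti-autoequivalence of $\C_A$ \cite[\S3.5]{SY1}. Let $M^\dagger$ be the left dual in $\C_A$. Since
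\[
 \Hom_A(W,(M\otimes_AL)^*)\cong\Hom_A(W\otimes_AM,L^*)\cong\Hom_A(W,L^*\otimes_AM^\dagger),
\]
there is an isomorphism, natural in $M,L\in\C_A$,
\begin{equation}\label{eq:two-duals}
  (M\otimes_AL)^*\cong L^*\otimes_AM^\dagger .
\end{equation}
In particular $M^*\cong A^*\otimes_AM^\dagger$. Hence $A^*\otimes_A-$ is an equivalence, and $A^*$ is invertible in $\C_A$.

\subsubsection*{Admissible modules}
Let $\theta$ be a twist on $\C$. For every $A$-module $L$ we have
\begin{equation}\label{eq:theta-action}
  \theta_L\,a_L=a_L\,\Omega_{L,A}(\theta_L\otimes\theta_A).
\end{equation}
Therefore $\theta_A$ is an algebra automorphism, and a nonzero module $L$ is admissible if and only if
\begin{equation}\label{eq:admissible}
  a_L\,\Omega_{L,A}=a_L(\id_L\otimes\theta_A^{-1}).
\end{equation}
In the language of orbifold theory, $L$ is twisted by $\theta_A^{-1}$. If $\theta_A=\id_A$, the admissible modules are the nonzero local ones, and $\theta$ is a twist on $\C_A^{\loc}$ \cite[Theorem~1.17]{KO}.

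\subsection{Finite tensor categories}
Let $\C$ be a braided FTC. We will use the following results.
\begin{enumerate}
\item[(F1)] A commutative algebra $A\in\C$ is simple if and only if it is haploid and exact. In this case ${}_A\C_A$, $\C_A$ and $\C_A^{\loc}$ are FTCs, and $\C_A^{\loc}$ is non-degenerate if $\C$ is. See \cite[Theorem~7.1]{CSZ} and \cite[\S\S5.1--5.2]{SY1}.
\item[(F2)] Let $\Phi:\C\to\cA$ be a surjective central tensor functor to an FTC, with right adjoint $R$. Then $B=R(\unit)$ is a simple commutative algebra, and $R$ induces an equivalence $\cA\simeq\C_B$ \cite[Corollary~6.7]{SY1}.
\item[(F3)] Let $A$ be simple and commutative, and let $A'$ be its largest subobject lying in $\C'$. Then $A'$ is a simple subalgebra and $(\C_{A'})'=(\C')_{A'}$. If $A'=\unit$, the functor $\overline{\C}\to\Z(\C_A)$ is an equivalence onto a tensor subcategory \cite[Theorem~1.1, Lemmas~2.3 and~2.4]{SY2}.
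\item[(F4)] For braided FTCs we have $(\C\boxtimes\D)'=\C'\boxtimes\D'$ \cite[Theorem~4.6]{SY2}.
\item[(F5)] If $\C$ is non-degenerate, the centralizer of a tensor subcategory $\D$ has Frobenius--Perron dimension $\FPdim(\C)/\FPdim(\D)$ \cite[Theorem~4.9]{Shi19}.
\item[(F6)] Let $\cA\subset\B$ be FTCs and $\M$ a $\B$-module category that is exact and indecomposable over both. Then the restriction functor $\Fun_\B(\M,\M)\to\Fun_\cA(\M,\M)$ is surjective \cite[Theorem~7.17.4]{EGNO}. As for any surjective tensor functor between FTCs, every object of the target is then a quotient of the image of an object.
\end{enumerate}

\subsection{Two lemmas on tensor categories}
Let $\cA$ be a tensor category.

\begin{lemma}\label{lem:separate}
Let $P,Q\in\cA$ be nonzero. Suppose that $\varphi:P\otimes Z\to P\otimes W$ and $\psi:Z\otimes Q\to W\otimes Q$ satisfy $\varphi\otimes\id_Q=\id_P\otimes\psi$. Then $\varphi=\id_P\otimes g$ and $\psi=g\otimes\id_Q$ for some $g:Z\to W$.
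\end{lemma}
\begin{proof}
The coevaluations $e:\unit\to{}^*P\otimes P$ and $d:\unit\to Q\otimes Q^*$ are monic. Put $\varphi^\flat=(\id\otimes\varphi)(e\otimes\id_Z)$ and $\psi^\flat=(\psi\otimes\id)(\id_Z\otimes d)$. The hypothesis gives $(\id\otimes d)\varphi^\flat=(e\otimes\id)\psi^\flat$. Let $r$ be the cokernel of $e$. Composing with $r\otimes\id$ and cancelling the monomorphism $\id\otimes d$, we get $(r\otimes\id_W)\varphi^\flat=0$. So $\varphi^\flat=(e\otimes\id_W)g$ for some $g$, that is, $\varphi=\id_P\otimes g$. The formula for $\psi$ follows since $P\otimes-$ is faithful.
\end{proof}

Let $Z,W\in\Z(\cA)$ have half-braidings $\sigma^Z,\sigma^W$, and let $f,g,h:Z\to W$ be morphisms in $\cA$. We say that $P\in\cA$ \emph{carries $f$ to $g$} if
\[
  \sigma^W_P(f\otimes\id_P)=(\id_P\otimes g)\,\sigma^Z_P .
\]

\begin{lemma}\label{lem:carry}
Let $P,Q\in\cA$ be nonzero.
\begin{enumerate}
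\item[\textup{(a)}] $P\otimes Q$ carries $f$ to $h$ if and only if, for some $g$, $P$ carries $f$ to $g$ and $Q$ carries $g$ to $h$.
\item[\textup{(b)}] $P$ carries $f$ to $g$ if and only if $P^*$ carries $g$ to $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\varphi=\sigma^W_P(f\otimes\id)(\sigma^Z_P)^{-1}$ and $\psi=(\sigma^W_Q)^{-1}(\id\otimes h)\sigma^Z_Q$. Since $\sigma_{P\otimes Q}=(\id\otimes\sigma_Q)(\sigma_P\otimes\id)$, the first condition says that $\varphi\otimes\id_Q=\id_P\otimes\psi$. The second says that $\varphi=\id_P\otimes g$ and $\psi=g\otimes\id_Q$. Apply Lemma~\ref{lem:separate}.

(b) Duality gives a bijection $\Hom(Z\otimes P,P\otimes W)\cong\Hom(P^*\otimes Z,W\otimes P^*)$, natural in $Z,W\in\cA$. For $Z=W$ it sends $\sigma_P$ to $\sigma_{P^*}^{-1}$. So $P$ carries $f$ to $g$ if and only if $(\sigma^W_{P^*})^{-1}(\id\otimes f)=(g\otimes\id)(\sigma^Z_{P^*})^{-1}$, which is the claim.
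\end{proof}


\section{Twists induced by modules}\label{sec:induced}

In this section we determine which modules induce a twist or a ribbon structure. No finiteness is assumed. Let $\E$ be a braided tensor category with twist $\theta$, let $\C\subset\E$ be a tensor subcategory, and let $A\in\C$ be a haploid commutative algebra with ${}_A\E_A$ rigid. The cases of interest are $\E=\C$ and $\E=\Z(\C)$. We put $\D=\C_A^{\loc}$ and write $\D^\perp$ for the centralizer of $\D$ in $\E_A^{\loc}$.

\subsection{Homogeneous modules}
The following notion is a variant, for non-local modules, of the projective centralizers of \cite{DGNO}.

\begin{definition}
A nonzero module $L\in\E_A$ is \emph{homogeneous} if for every $N\in\D$ there is a morphism $\gamma_N:N\to N$ in $\E$, not necessarily $A$-linear, such that
\begin{equation}\label{eq:homogeneous}
  \pi_{L,N}\,\Omega_{L,N}=\pi_{L,N}(\id_L\otimes\gamma_N).
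\end{equation}
The family $\gamma$ is unique by \eqref{eq:cancel}, and we denote it by $\gamma^L$.
\end{definition}

A nonzero submodule of $L$ is homogeneous with the same $\gamma$, because $\otimes_A$ is exact. Taking $N=A$ in \eqref{eq:homogeneous}, we see that $L$ is local if and only if $\gamma_A=\id$, and admissible if and only if $\gamma_A=\theta_A^{-1}$. In particular, the homogeneous modules with $\gamma=\id$ are the nonzero objects of $\D^\perp$.

\begin{lemma}\label{lem:gamma}
Let $L$ be homogeneous and $\gamma=\gamma^L$.
\begin{enumerate}
\item[\textup{(a)}] $\gamma_N$ is invertible and natural in $N\in\D$.
\item[\textup{(b)}] $\gamma_N\,\iota=\iota$ for every morphism $\iota:X\to N$ in $\E$ with $X\in\E'$.
\item[\textup{(c)}] $\gamma_{M\otimes_AN}\,\pi_{M,N}=\pi_{M,N}(\gamma_M\otimes\gamma_N)$ for all $M,N\in\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Naturality follows from \eqref{eq:cancel} and the naturality of $\pi$ and $\Omega$. For any $\iota:X\to N$ in $\E$,
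\[
 \pi_{L,N}(\id_L\otimes\gamma_N\iota)=\pi_{L,N}(\id_L\otimes\iota)\,\Omega_{L,X}.
\]
With \eqref{eq:cancel}, this gives (b). It also shows that $\gamma_N\iota=0$ forces $\iota=0$. So $\gamma_N$ is monic, and hence invertible, as $N$ has finite length.

For (c), let $\pi_{L,M,N}$ be the projection onto the triple tensor product over $A$. By the hexagon axioms, \eqref{eq:half} and \eqref{eq:homogeneous},
\begin{align*}
\pi_{L,M,N}\,\Omega_{L,M\otimes N}
 &=\pi_{L,M,N}(c_{M,L}\otimes\id_N)(\id_M\otimes\Omega_{L,N})(c_{L,M}\otimes\id_N)\\
 &=(\sigma^M_L\otimes_A\id_N)\,\pi_{M,L,N}(\id_M\otimes\Omega_{L,N})(c_{L,M}\otimes\id_N)\\
 &=(\sigma^M_L\otimes_A\id_N)\,\pi_{M,L,N}(c_{L,M}\otimes\gamma_N)\\
 &=\pi_{L,M,N}(\Omega_{L,M}\otimes\gamma_N)
  =\pi_{L,M,N}(\id_L\otimes\gamma_M\otimes\gamma_N).
\end{align*}
By naturality of $\Omega$, the left-hand side equals $\pi_{L,M\otimes_AN}(\id_L\otimes\gamma_{M\otimes_AN}\pi_{M,N})$. Now use \eqref{eq:cancel}.
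\end{proof}

\begin{lemma}\label{lem:products}
Let $L,L_1,L_2\in\E_A$ be nonzero.
\begin{enumerate}
\item[\textup{(a)}] $L_1\otimes_AL_2$ is homogeneous if and only if both factors are, and then $\gamma^{L_1\otimes_AL_2}=\gamma^{L_2}\gamma^{L_1}$.
\item[\textup{(b)}] $L^\dagger$ is homogeneous if and only if $L$ is, and then $\gamma^{L^\dagger}=(\gamma^L)^{-1}$.
\item[\textup{(c)}] $L_1\otimes_AL_2^\dagger\in\D^\perp$ if and only if $L_1$ and $L_2$ are homogeneous and $\gamma^{L_1}=\gamma^{L_2}$.
\end{enumerate}
In particular, every invertible module is homogeneous.
\end{lemma}
\begin{proof}
Fix $N\in\D$. We use Lemma~\ref{lem:carry} in $\E_A$, with $Z=F(N)$ and $W=N$ carrying the half-braidings \eqref{eq:half}. Every morphism $Z\to W$ is $\tilde\iota$ for a unique $\iota\in\End_\E(N)$. By \eqref{eq:tilde},
\begin{equation}\label{eq:carry}
 L\text{ carries }\tilde\iota\text{ to }\tilde\kappa
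 \iff \pi_{L,N}\,\Omega_{L,N}(\id_L\otimes\iota)=\pi_{L,N}(\id_L\otimes\kappa).
\end{equation}
For invertible $\iota$, this is \eqref{eq:homogeneous} with $\gamma_N=\kappa\iota^{-1}$. Since $\gamma_N$ is always invertible, (b) and the `if' part of (a) follow at once.

Conversely, suppose that $L_1\otimes_AL_2$ is homogeneous with family $\delta$. By Lemma~\ref{lem:carry}(a), for every $N$ there is $\gamma_N$ such that $L_1$ carries $\widetilde{\id}_N$ to $\tilde\gamma_N$ and $L_2$ carries $\tilde\gamma_N$ to $\tilde\delta_N$. So $L_1$ is homogeneous. Then $\gamma_N$ is invertible, and $L_2$ is homogeneous by \eqref{eq:carry}. Part (c) follows from (a) and (b).
\end{proof}

\subsection{Pivotal and ribbon structures}
Recall that an admissible module $L\in\E_A$ induces a twist $\vartheta$ on $\D$ if \eqref{eq:induce} holds.

\begin{proposition}\label{prop:induce}
An admissible module $L$ induces a twist on $\D$ if and only if it is homogeneous. The induced twist is $\vartheta_N=\gamma^L_N\,\theta_N$.
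\end{proposition}
\begin{proof}
For $N\in\D$ we have
\begin{equation}\label{eq:theta-product}
  \theta_{L\otimes_AN}\,\pi_{L,N}=\pi_{L,N}\,\Omega_{L,N}(\theta_L\otimes\theta_N).
\end{equation}
If $L$ induces $\vartheta$, the left-hand side is $\pi_{L,N}(\theta_L\otimes\vartheta_N)$. Hence \eqref{eq:homogeneous} holds with $\gamma_N=\vartheta_N\theta_N^{-1}$.

Conversely, let $L$ be homogeneous and put $\vartheta_N=\gamma^L_N\theta_N$. Admissibility gives $\vartheta_A=\id_A$, and Lemma~\ref{lem:gamma}(c) gives
\[
  \vartheta_{M\otimes_AN}\,\pi_{M,N}=\pi_{M,N}\,\Omega_{M,N}(\vartheta_M\otimes\vartheta_N)\qquad(M,N\in\D).
\]
For $N=A$ this reads $\vartheta_Ma_M=a_M(\vartheta_M\otimes\id_A)$, because $M$ is local. So $\vartheta$ is a natural automorphism of $\id_\D$, and the displayed identity says that it is a twist. Finally, \eqref{eq:theta-product} and \eqref{eq:homogeneous} give \eqref{eq:induce}.
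\end{proof}

\begin{theorem}\label{thm:criteria}
Let $L,L_1,L_2\in\E_A$ be admissible.
\begin{enumerate}
\item[\textup{(a)}] $L$ induces a twist on $\D$ if and only if $L\otimes_AL^\dagger\in\D^\perp$.
\item[\textup{(b)}] $L_1$ and $L_2$ induce one and the same twist if and only if $L_1\otimes_AL_2^\dagger\in\D^\perp$.
\item[\textup{(c)}] Suppose that $\theta$ restricts to a ribbon structure on $\C$. Then $L$ induces a ribbon structure on $\D$ if and only if $(L\otimes_AL)^*\in\D^\perp$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (a) and (b) follow from Proposition~\ref{prop:induce} and Lemma~\ref{lem:products}(c).

For (c), note that $(L\otimes_AL)^*\cong L^*\otimes_AL^\dagger$ by \eqref{eq:two-duals}. This module lies in $\D^\perp$ if and only if $L$ and $L^*$ are homogeneous with $\gamma^{L^*}=\gamma^L$. So in both directions we may assume that $L$ induces a twist $\vartheta$.

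Conjugating \eqref{eq:induce} by the natural isomorphism $\sigma^N_L$ gives $\theta_{N\otimes_AL}=\vartheta_N\otimes_A\theta_L$. Applying $(-)^*$ and the natural isomorphism \eqref{eq:two-duals}, we obtain
\[
  \theta^!_{L^*\otimes_AN^\dagger}=(\theta_L)^*\otimes_A(\vartheta_N)^\dagger=\theta^!_{L^*}\otimes_A\vartheta^!_{N^\dagger}\qquad(N\in\D).
\]
Thus, with respect to the twist $\theta^!$ of $\E$, the module $L^*$ is admissible and induces $\vartheta^!$. Since $\theta^!=\theta$ on $\C$, Proposition~\ref{prop:induce} shows that $L^*$ is homogeneous with $\gamma^{L^*}=\vartheta^!\theta^{-1}$. As $\gamma^L=\vartheta\theta^{-1}$, we have $\gamma^{L^*}=\gamma^L$ if and only if $\vartheta^!=\vartheta$.
\end{proof}


\section{Every twist is induced by a module}\label{sec:existence}

\subsection{Main result}
We keep the notation of Section~\ref{sec:induced}, and assume now that $\E$ is finite and $A$ is simple.

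\begin{theorem}\label{thm:existence}
A twist $\vartheta$ on $\D$ is induced by an admissible module in $\E$ if and only if
\begin{equation}\label{eq:compatible}
  \vartheta_N\,\iota=\theta_N\,\iota\qquad\text{for all $N\in\D$, $X\in\E'$ and $\iota\in\Hom_\E(X,N)$.}
\end{equation}
\end{theorem}

The `only if' part is Lemma~\ref{lem:gamma}(b). For the converse, we first show in \S\ref{subsec:step1} that admissible modules exist. In \S\ref{subsec:step2} we apply this to an auxiliary algebra in $\overline{\E}\boxtimes\D$, whose admissible modules are $A$-modules inducing $\vartheta$.

\subsection{Step 1: existence of admissible modules}\label{subsec:step1}

\begin{proposition}\label{prop:admissible}
Let $\T$ be a braided FTC with twist $\Theta$, and let $B\in\T$ be a simple commutative algebra with $\Theta_{B'}=\id$. Then $B$ has an admissible module in $\T$.
\end{proposition}
\begin{proof}
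The twist $\Theta$ descends to the braided FTC $\T_{B'}$. There $B$ is a simple commutative algebra with the same modules as before, and by (F3) its largest subobject in the M\"uger center is the unit object. So we may assume that $B'=\unit$.

Put $\B=\T_B$. By (F3), $\overline{\T}$ is a tensor subcategory of $\Z(\B)$. The module category $\B$ is exact and indecomposable over both. By \cite[\S7.16]{EGNO}, its $\Z(\B)$-module endofunctors form the category $\B\boxtimes\B$, with $M\boxtimes N$ acting as $M\otimes_B-\otimes_BN$. So (F6) shows that every $\T$-module endofunctor of $\B$ is a quotient of some $M\otimes_B-\otimes_BN$.

The $\T$-module endofunctors of $\B$ are the functors $-\otimes_BQ$ for $Q\in{}_B\T_B$, and $Q$ is recovered by evaluating at $B$. The functor $-\otimes_BN$ corresponds to the bimodule $N^+$, which is $N$ with left action $a_Nc_{B,N}$. The module structure of $M\otimes_B-$ is given by $\sigma^{F(X)}_M=c_{M,X}^{-1}$. So this functor corresponds to $M^-$, which is $M$ with left action $a_Mc_{M,B}^{-1}$. We conclude that every $B$-bimodule is a quotient of some $M^-\otimes_BN^+$.

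Let $h=\Theta_B$. For a bimodule $Q$, let ${}_hQ$ be $Q$ with its left action precomposed with $h$. Choose an epimorphism $M^-\otimes_BN^+\to{}_hB$. By duality it yields a nonzero bimodule map
\[
  M^-\longrightarrow{}_hB\otimes_B(N^\dagger)^+={}_h\big((N^\dagger)^+\big).
\]
Let $L$ be its image. Computing the left action on $L$ from the source and from the target gives
\[
  a_L\,c_{L,B}^{-1}=a_L\,c_{B,L}(h\otimes\id_L).
\]
Composing with $c_{L,B}$, we get $a_L=a_L\Omega_{L,B}(\id_L\otimes h)$. By \eqref{eq:admissible}, $L$ is admissible.
\end{proof}

\subsection{Step 2: finishing the proof}\label{subsec:step2}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Assume \eqref{eq:compatible}. Equip $\T=\overline{\E}\boxtimes\D$ with the twist $\Theta=\theta^{-1}\boxtimes\vartheta^!$. By \S\ref{subsec:modules}, the tensor functor
\[
  \Phi:\T\to\E_A,\qquad X\boxtimes M\mapsto F(X)\otimes_AM
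\]
is central. It is surjective because $F$ is. Let $R$ be its right adjoint and put $B=R(A)$. By (F2), $B$ is a simple commutative algebra and $R$ induces an equivalence $\E_A\simeq\T_B$.

For $X\in\E$, $M\in\D$ and $L\in\E_A$, there is a natural isomorphism
\[
  \Hom_\T(X\boxtimes M,R(L))\cong\Hom_A(F(X)\otimes_AM,L)\cong\Hom_\E(X,L\otimes_AM^\dagger),
\]
which we write as $f\mapsto f^\flat$. We have $\Theta_{R(L)}f=f(\theta_X^{-1}\boxtimes\vartheta^!_M)$ and $(\vartheta^!_M)^\dagger=\vartheta_{M^\dagger}$. Therefore
\begin{equation}\label{eq:flat}
  (\Theta_{R(L)}f)^\flat=(\id_L\otimes_A\vartheta_{M^\dagger})\,\theta^{-1}_{L\otimes_AM^\dagger}\,f^\flat .
\end{equation}
Take $L=A$ and $X\in\E'$. Then \eqref{eq:compatible} and \eqref{eq:flat} give $\Theta_Bf=f$. By (F4), $B'$ is the image of such a morphism $f$. Hence $\Theta_{B'}=\id$.

By Proposition~\ref{prop:admissible}, $B$ has an admissible module. In other words, there are a nonzero $L\in\E_A$ and an $A$-linear automorphism $t$ of $L$ with $\Theta_{R(L)}=R(t)$. For this $L$, the left-hand side of \eqref{eq:flat} equals $(t\otimes_A\id)f^\flat$. Taking $X=L\otimes_AM^\dagger$ and $f^\flat=\id$, we obtain
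\[
  \theta_{L\otimes_AM^\dagger}=t^{-1}\otimes_A\vartheta_{M^\dagger}\qquad(M\in\D).
\]
The case $M=A$ shows that $\theta_L=t^{-1}$. So $L$ is admissible and induces $\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The algebra $A$ remains simple in $\Z(\C)$, so (F1) applies there as well. Part (b) is Theorem~\ref{thm:criteria} for $\E=\Z(\C)$.

For (a), let $\E$ be $\C$ or $\Z(\C)$. In both cases $F(X)\in\D$ for $X\in\E'$. For $\iota:X\to N$, the $A$-linear extensions of $\vartheta_N\iota$ and $\theta_N\iota$ are $\tilde\iota\,\vartheta_{F(X)}$ and $\tilde\iota\,F(\theta_X)$. So \eqref{eq:compatible} is equivalent to $\vartheta_{F(X)}=F(\theta_X)$ for all $X\in\E'$. This holds automatically for $\E=\Z(\C)$, whose M\"uger center is $\Vect$. For $\E=\C$ it is the stated condition.
\end{proof}


\section{Modular tensor categories}\label{sec:modular}

When $\C_A^{\loc}$ is non-degenerate, the inducing module can be chosen invertible. We use this to prove Theorem~\ref{thm:A}, and then turn to consequences, examples and earlier work.

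\subsection{Main result}

\begin{theorem}\label{thm:modular}
Let $\C$ be a braided FTC with twist $\theta$ and $A\in\C$ a simple commutative algebra. Suppose that $\C_A^{\loc}$ is non-degenerate and $\theta_{A'}=\id$; both conditions hold if $\C$ is non-degenerate.
\begin{enumerate}
\item[\textup{(a)}] Formula \eqref{eq:induce} gives a bijection between the twists on $\C_A^{\loc}$ and the isomorphism classes of invertible $L\in\C_A$ such that $\theta_L$ is a scalar.
\item[\textup{(b)}] Suppose that $\theta$ is a ribbon structure. Then such an $L$ induces a ribbon structure if and only if $L^*\cong L$, if and only if $L\otimes_AL\cong A^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\E=\C$, so that $\D^\perp=\D'$ consists of the direct sums of copies of $A$. For $X\in\C'$, the module $F(X)$ lies in $\D'$. So $X$ embeds in some $A^{\oplus n}$, hence in $(A')^{\oplus n}$, and $\theta_X=\id$. Thus every twist $\vartheta$ on $\D$ satisfies $\vartheta_{F(X)}=\id=F(\theta_X)$. As in the proof of Theorem~\ref{thm:B}, it follows that $\vartheta$ is induced by an admissible module in $\C$.

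A simple submodule $L$ of this module is admissible and has the same $\gamma$, so it also induces $\vartheta$. By Theorem~\ref{thm:criteria}(a), $L\otimes_AL^\dagger\cong A^{\oplus n}$, and $n=\dim\End_A(L)=1$. So $L$ is invertible. By Schur's lemma, an invertible module is admissible if and only if its twist is a scalar. Theorem~\ref{thm:criteria}(a) and (b) show that every such module induces a twist, which determines the module up to isomorphism. This proves (a).

The module $(L\otimes_AL)^*\cong L^*\otimes_AL^\dagger\cong A^*\otimes_A(L\otimes_AL)^\dagger$ is invertible. So it lies in $\D'$ if and only if it is isomorphic to $A$. Now (b) follows from Theorem~\ref{thm:criteria}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An ideal of $A$ is a local submodule, and the unit object of a tensor category is simple. So $A$ is simple if $\C_A^{\loc}$ is an MTC. For simple $A$, the category $\C_A^{\loc}$ is a non-degenerate FTC by (F1). Moreover, $\FPdim_\C(L)=\FPdim_\C(A)\FPdim_{\C_A}(L)$ by \cite[Lemma~6.2.4]{EGNO}. Hence $L$ is invertible if and only if $\FPdim_\C(L)=\FPdim_\C(A)$, and Theorem~\ref{thm:modular} applies.
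\end{proof}

\subsection{Categories of odd dimension}
We call $\FPdim(\C)$ \emph{odd} if $\FPdim(\C)/2$ is not an algebraic integer.

\begin{corollary}\label{cor:odd}
Let $\C$ be a ribbon FTC with $\FPdim(\C)$ odd. Then $\C_A^{\loc}$ admits a ribbon structure for every simple commutative algebra $A\in\C$. If $\C$ is an MTC, this makes $\C_A^{\loc}$ an MTC.
\end{corollary}
\begin{proof}
Let $n$ be the order of the group of invertible objects of ${}_A\C_A$. Their direct sums form a tensor subcategory of dimension $n$, and $\FPdim({}_A\C_A)=\FPdim(\C)$. By Lagrange's theorem \cite[Theorem~7.17.6]{EGNO}, $\FPdim(\C)/n$ is an algebraic integer. So $n$ is odd.

The invertible module $K=A^*$ satisfies $K^{\otimes_An}\cong A$. Since $\End_A(A)=\kk$, distinct automorphisms $g$ of $A$ give non-isomorphic invertible bimodules ${}_gA$. Hence $\theta_A^n=\id$.

As $\theta_K=(\theta_A)^*$ is the transpose of an algebra automorphism, we have $\theta_Ka_K=a_K(\theta_K\otimes\theta_A^{-1})$. Comparing with \eqref{eq:theta-action} gives $\gamma^K_A=\theta_A^{-2}$. Let $L$ be the $\frac{n+1}{2}$-th tensor power of $K$ over $A$. By Lemma~\ref{lem:products}(a), $\gamma^L_A=\theta_A^{-n-1}=\theta_A^{-1}$, so $L$ is admissible. Also $L\otimes_AL\cong K$, so $(L\otimes_AL)^*\cong K\otimes_AK^\dagger\cong A$. Now apply Theorem~\ref{thm:criteria}(c) and (F1).
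\end{proof}

\subsection{Examples}
Let $\kk=\mathbb{C}$. The following three algebras in MTCs all violate \eqref{eq:SY}. Their categories of local modules are, respectively, modular, non-pivotal, and pivotal but not modular.

\begin{example}
For $q$ of odd order $N$, the MTC $\Rep(u_q(\mathfrak{sl}_2))$ has dimension $N^3$. By Corollary~\ref{cor:odd}, every simple commutative algebra in it yields an MTC. This includes the algebra $\kk[x]/(x^N)$ of \cite[\S6.2.5]{SY1}, which is not Frobenius. The same holds for any factorizable ribbon Hopf algebra of odd dimension.
\end{example}

\begin{example}
Let $\C=\Rep(u_q^{\phi}(\mathfrak{sl}_2))$ with $q=e^{\pi i/p}$ and $4\mid p$. Its invertible objects are $\unit$ and $\psi$, with $\theta_\psi=-1$, and $A=\unit\oplus\psi$ is a simple commutative algebra \cite[\S6.1.3]{SY1}. Tensoring with $\psi$ fixes no simple object, so all simple $A$-modules are free, and $A$ is the only invertible one. Since $\theta_A$ is not a scalar, we recover the fact, recalled in loc.\ cit., that $\C_A^{\loc}$ has no pivotal structure.
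\end{example}

\begin{example}\label{ex:triplet}
Let $\B=\Rep(\W(2))$. We use the following facts; see \cite{AM} and \cite[\S\S6.1.3, 7.3]{SY1}. The invertible objects of $\B$ are $\unit$ and $\psi$, with $c_{\psi,\psi}=-1$ and $\theta_\psi=1$. The lattice VOA containing $\W(2)$ is a simple commutative algebra $E\in\B$ with $\theta_E=\id$. It is a non-split extension of $\psi$ by $\unit$, and $\B_E^{\loc}$ is a pointed modular fusion category with group $\bZ_4$.

Since $\Hom_\B(\unit,E^*)=0$, the module $f=E^*$ is nontrivial. By Theorem~\ref{thm:modular} it is a square in $\bZ_4$. So $f$ has order two, and its self-braiding is $-1$ by non-degeneracy. Put $\C=\B\boxtimes\B$. The object $b=f\boxtimes\psi$ of $\C^{\loc}_{E\boxtimes\unit}=\B_E^{\loc}\boxtimes\B$ has order two and trivial self-braiding. Thus $\unit\oplus b$ is a simple commutative algebra there. It defines a simple commutative algebra
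\[
  A=(E\boxtimes\unit)\oplus(E^*\boxtimes\psi)\in\C,\qquad\theta_A=\id_A ,
\]
that is, a simple extension of $\W(2)\otimes\W(2)$.

Tensoring with $b$ fixes no simple object. So the invertible objects of $\C_A^{\loc}$ are induced from those invertible objects of $\B_E^{\loc}\boxtimes\B$ that centralize $b$. They form the group $\langle f\boxtimes\unit,\unit\boxtimes\psi\rangle/\langle b\rangle\cong\bZ_2$. As $\Hom_\C(\unit,A^*)=0$, the module $A^*$ is not a square in this group. Hence $\C_A^{\loc}$ is pivotal and non-degenerate, but has no ribbon structure.
\end{example}

\subsection{Relation to prior work}
The case $L=A$ of Theorem~\ref{thm:criteria}(c) is \cite[Theorem~3.15]{SY1}. The case $L=A$ of Theorem~\ref{thm:modular} recovers \cite[Proposition~5.19]{SY1} and \cite[Corollary~4.5]{SY2}, and with them the modularity theorems of \cite{KO,LW}. For $A=\unit$, Theorem~\ref{thm:modular}(a) is the known identification of monoidal automorphisms of the identity functor with invertible objects, as in \cite{Shi23}.

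The principle that ribbon structures are square roots of a canonical invertible object goes back to Kauffman and Radford \cite{KR} for Drinfeld doubles and to Shimizu \cite{Shi23} for Drinfeld centers; see also \cite{MW}. The interpretation of $A^*$ as a dualizing object appears in \cite{SY1,CMSY}.

For condensable algebras in modular fusion categories, the existence of twisted modules is proved in \cite{DNRX}. Proposition~\ref{prop:admissible} requires neither semisimplicity nor non-degeneracy. The bimodules $M^\pm$ in its proof come from $\alpha$-induction, and the generation statement proved there is a form of the one in \cite{BEK}.


\section{Witt equivalence and modular representatives}\label{sec:Witt}

In this section we prove Theorem~\ref{thm:C}. The MTC is obtained by gauging a canonical action of $\bZ_2$, which we recall in \S\ref{subsec:gauging}. We construct a twist on the gauged category in \S\ref{subsec:extend}, and prove in \S\ref{subsec:is-ribbon} that it is a ribbon structure.

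\subsection{The ribbon extension and its gauging}\label{subsec:gauging}
Let $\D$ be a braided FTC. Define a natural automorphism $z$ of $\id_\D$ by $z_{X^*}=\big((\fu_X)^*\,\fu_{X^*}\big)^{-1}$. It is preserved by braided tensor functors. From $\fu_{X\otimes Y}\Omega_{X,Y}=\fu_X\otimes\fu_Y$ we get
\[
  z_{X\otimes Y}=(z_X\otimes z_Y)\,\Omega_{X,Y}^2 .
\]
A pivotal structure $\mathfrak{p}$ satisfies $(\mathfrak{p}_X)^*\mathfrak{p}_{X^*}=\id$, so every twist satisfies $\theta\theta^!=z$. Hence a twist is a ribbon structure if and only if $\theta^2=z$.

The identity functor with monoidal structure $\Omega$ is a braided autoequivalence, and $z$ trivializes its square. This defines a braided action of $\bZ_2$ on $\D$. The equivariantization $\widetilde{\D}$ consists of the pairs $(X,t)$ with $t\in\End(X)$ and $t^2=z_X$. Its tensor product is
\[
  (X,t)\otimes(Y,s)=\big(X\otimes Y,\ (t\otimes s)\Omega_{X,Y}\big),
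\]
and it is a ribbon FTC whose twist on $(X,t)$ is $t$. This is the ribbon extension of Reshetikhin and Turaev \cite{RT}, in categorical form.

The pairs with $X\in\Vect$ form a subcategory $\cR_\D\simeq\Rep(\bZ_2)$, on which the twist is the action of the generator. Let $\cO\in\cR_\D$ be the algebra of functions on $\bZ_2$. Then $\widetilde{\D}_\cO\simeq\D$, and the free module functor becomes the forgetful functor. Here and below we use that equivariantization and de-equivariantization are mutually inverse. This is Galois descent along $\unit\to\cO$, and it holds in every characteristic.

\begin{remark}
A simple commutative algebra $A\in\D\simeq\widetilde{\D}_\cO$ is also one in $\widetilde{\D}$, with the same local modules. So Theorem~\ref{thm:B}, applied in $\widetilde{\D}$, classifies the twists and ribbon structures on $\D_A^{\loc}$ even if $\D$ has no twist.
\end{remark}

We need one result from extension theory.

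\begin{theorem}[\cite{ENO10,DN,SY3}]\label{thm:crossed}
Let a finite group $G$ with $H^4(G,\kk^\times)=0$ act on a non-degenerate braided FTC $\D$ by braided autoequivalences. Then $\D$, with this action, is the trivial component of a faithfully graded braided $G$-crossed FTC.
\end{theorem}

For fusion categories this is due to Etingof, Nikshych and Ostrik. In general, \cite[\S1.3]{SY3} turns the action into a monoidal functor from $G$ to the Picard groupoid of $\D$. The obstruction to lifting it to a monoidal $2$-functor lies in $H^4(G,\kk^\times)$, and a lift gives the extension \cite{DN}. See also \cite[\S3]{GLM}.

Since $H^4(\bZ_2,\kk^\times)=0$, the theorem applies to our action when $\D$ is non-degenerate. Let
\[
  \widehat{\D}=\widehat{\D}_0\oplus\widehat{\D}_1,\qquad\widehat{\D}_0=\widetilde{\D},
\]
be the equivariantization of a $\bZ_2$-crossed extension of $\D$. It is a braided FTC of dimension $4\FPdim(\D)$. The double braiding of $V\in\cR_\D$ with an object of $\widehat{\D}_1$ is the action of the generator on $V$. Consequently
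\begin{equation}\label{eq:gauge}
  \widehat{\D}_\cO^{\loc}=\widetilde{\D}_\cO\simeq\D .
\end{equation}
Moreover, $\widehat{\D}$ is non-degenerate. Indeed, an object of its M\"uger center centralizes $\cR_\D$, so it lies in $\widetilde{\D}$. It then lies in $\cR_\D$ because $\D'=\Vect$, and it is a trivial representation because $\widehat{\D}_1\neq0$. By (F5), the centralizer of $\widetilde{\D}$ in $\widehat{\D}$ is $\cR_\D$.

\subsection{Step 1: extending the twist}\label{subsec:extend}

\begin{proposition}\label{prop:extend}
Let $\D$ be a non-degenerate braided FTC. The ribbon structure $\theta^0$ of $\widetilde{\D}$ extends to a twist on $\C=\widehat{\D}$.
\end{proposition}
\begin{proof}
We apply the construction a second time, to $\C$, and obtain $\cR_\C\subset\widetilde{\C}\subset\widehat{\C}$. Since $(\theta^0)^2=z$, the functor $X\mapsto(X,\theta^0_X)$ identifies $\widetilde{\D}$ with a tensor subcategory $\B$ of $\widetilde{\C}$. We claim that some invertible object $J\in\widehat{\C}_1$ centralizes $\B$.

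Let $\cP=\cP_0\oplus\cP_1$ be the centralizer of $\B$ in $\widehat{\C}$, with the induced grading. By (F5),
\[
  \FPdim(\cP)=\frac{16\FPdim(\D)}{2\FPdim(\D)}=8 .
\]
The component $\cP_0$ consists of the pairs $(X,t)$ with $X\in\cR_\D$ and $t^2=\id$. So $\cP_0=\cR\boxtimes\cR_\C\simeq\Rep(\bZ_2\times\bZ_2)$, where $\cR$ is the copy of $\cR_\D$ inside $\B$. In particular $\cP_1\neq0$.

As $\cR\subset\B$, it lies in the M\"uger center of $\cP$. Let $\cQ=\cQ_0\oplus\cQ_1$ be the de-equivariantization of $\cP$ by $\cR$. It is a braided FTC with $\cQ_0\simeq\cR_\C$, and $\cP=\cQ^{\bZ_2}$ for a braided action that preserves the grading. We will use twice that an invertible object fixed up to isomorphism by an action of $\bZ_2$ admits an equivariant structure, because $H^2(\bZ_2,\kk^\times)=0$.

The de-equivariantization of $\cQ$ by $\cQ_0$ is a faithfully $\bZ_2$-graded FTC with trivial component $\Vect$. Its odd component therefore has a single simple object, which is invertible. This object lifts to an invertible object $J_0\in\cQ_1$. Any other invertible object of $\cQ_1$ is $J_0\otimes\chi$, where $\chi\in\cR_\C$ is the nontrivial character; this can occur only if $\mathrm{char}(\kk)\neq2$. Since $c_{\chi,\chi}=1$ and $\Omega_{\chi,J_0}=-1$, the self-braidings of $J_0$ and $J_0\otimes\chi$ differ by a sign. So $J_0$ is fixed by the braided action of $\bZ_2$ on $\cQ$, and lifts to an invertible object $J\in\cP_1$. This proves the claim.

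Write $\Omega_{J,Y}=\id_J\otimes\mu_Y$ for $Y\in\widetilde{\C}$. Then $\mu$ is a monoidal automorphism of the identity functor. It is trivial on $\B$, and on $\cR_\C$ it is the action of the generator. Multiplying the canonical twist of $\widetilde{\C}$ by $\mu$ gives a twist that is trivial on $\cR_\C$ and equals $\theta^0$ on $\B$. This twist descends to $\widetilde{\C}_\cO\simeq\C$, where it extends $\theta^0$.
\end{proof}

\subsection{Step 2: the twist is a ribbon structure}\label{subsec:is-ribbon}

\begin{lemma}\label{lem:gauss}
Let $\C$ be a non-degenerate braided FTC with twist $\theta$. There is an invertible object $K$ with $\theta_{K\otimes X}=\theta_K\otimes\theta^!_X$ for all $X\in\C$, and it satisfies $\theta_K=\id_K$.
\end{lemma}
\begin{proof}
The existence of $K$ is Theorem~\ref{thm:modular}(a) for $A=\unit$ and $\vartheta=\theta^!$. To find the scalar $\theta_K$, we compute a Gauss sum in two ways.

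Let $\bF=\int^{X}X^*\otimes X$ be the coend Hopf algebra \cite{Lyu,KL}, with structure maps $i_X:X^*\otimes X\to\bF$, counit $\varepsilon$ and antipode $S$. Its construction uses only rigidity and the braiding. We write identities between morphisms in Sweedler notation, with braidings understood. A natural endomorphism $\nu$ of $\id_\C$ corresponds to a morphism $\langle\nu,-\rangle:\bF\to\unit$, and composition corresponds to convolution. Likewise $\Omega$ corresponds to a pairing $\omega:\bF\otimes\bF\to\unit$, which is non-degenerate by \cite[Theorem~1.1]{Shi19}. The product of $\bF$ encodes the tensor product of $\C$, and $S$ encodes duality. So, with $e=i_K\,\ev_K^{-1}:\unit\to\bF$, we have $\varepsilon(e)=1$ and
\begin{gather}
  \langle\theta,S(x)\rangle=\langle\theta^!,x\rangle,\qquad
  \langle\theta,e\,x\rangle=\theta_K\langle\theta^!,x\rangle,\label{eq:coend1}\\
  \langle\theta,xy\rangle=\langle\theta,x_{(1)}\rangle\,\omega(x_{(2)},y_{(1)})\,\langle\theta,y_{(2)}\rangle.\label{eq:coend2}
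\end{gather}
The category $\C$ is unimodular \cite[Proposition~4.5]{ENO04}, so $\bF$ has a nonzero two-sided integral $\Lambda:\unit\to\bF$ \cite[\S6]{Shi17}. It also has a left cointegral $\lambda:\bF\to\unit$ with $\lambda(\Lambda)=1$ \cite{BKLT}. Put $\tau=\langle\theta,\Lambda\rangle$.

We first recall why $\tau\neq0$. The morphism $\Lambda_\theta=\langle\theta,\Lambda_{(1)}\rangle\Lambda_{(2)}$ is nonzero, since $\theta$ is invertible. Put $x=\Lambda$ in \eqref{eq:coend2} and convolve with $\theta^{-1}$. This gives $\omega(\Lambda_\theta,y)=\tau\langle\theta^{-1},y\rangle$. As $\omega$ is non-degenerate, $\tau\neq0$.

Next, $S(\Lambda)=\Lambda$. Indeed, if $\Lambda'$ is a second copy of $\Lambda$, then
\[
 S(\Lambda)=S(\Lambda_{(1)})\,\lambda(\Lambda_{(2)}\Lambda')
 =S(\Lambda_{(1)})\Lambda_{(2)}\Lambda'_{(1)}\,\lambda(\Lambda_{(3)}\Lambda'_{(2)})
 =\Lambda'_{(1)}\,\lambda(\Lambda\Lambda'_{(2)})=\Lambda .
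\]
The four equalities use, in order, the left integral property, the cointegral property, the antipode axiom and the right integral property. Now \eqref{eq:coend1} gives
\[
  \tau=\langle\theta,e\Lambda\rangle=\theta_K\langle\theta^!,\Lambda\rangle=\theta_K\langle\theta,S(\Lambda)\rangle=\theta_K\,\tau ,
\]
and hence $\theta_K=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\C=\widehat{\D}$, with the twist $\theta$ of Proposition~\ref{prop:extend}, and let $K$ be as in Lemma~\ref{lem:gauss}. Then $\Omega_{K,X}=\id_K\otimes\theta^!_X\theta_X^{-1}$. Since $\theta$ is a ribbon structure on $\widetilde{\D}$, the object $K$ centralizes $\widetilde{\D}$, so $K\in\cR_\D$. The generator of $\bZ_2$ acts on $K$ by $\theta_K=1$. Hence $K\cong\unit$ and $\theta^!=\theta$, so $\C$ is an MTC. By \eqref{eq:gauge}, the algebra $A=\cO$ has the required properties. Finally, $\C$ and $\C_A^{\loc}$ are Witt equivalent by \cite[Lemma~7.3]{SY1}.
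\end{proof}

If $\mathrm{char}(\kk)=0$ and $\D$ is a fusion category, then so is $\widehat{\D}$. We therefore also obtain the following.

\begin{corollary}
In characteristic zero, every class in the Witt group of non-degenerate braided fusion categories \cite{DMNO} contains a modular fusion category. \qed
\end{corollary}

\subsection{Questions and remarks}\label{subsec:questions}
Each Witt class has a unique completely anisotropic representative, namely $\C_A^{\loc}$ for a maximal simple commutative algebra $A$ \cite[Proposition~5.18]{OU}. By Theorems~\ref{thm:A} and~\ref{thm:C}, all these representatives are modular exactly when the next question has a positive answer.

\begin{question}
Does every maximal simple commutative algebra in an MTC have a self-dual invertible module with scalar twist?
\end{question}

Corollary~\ref{cor:odd} restricts the dimension of $\C$. We do not know whether a restriction on $A$ alone is enough.

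\begin{question}
Let $A$ be a simple commutative algebra in an MTC $\C$ such that $\FPdim_\C(A)$ is an odd integer. Does $\C_A^{\loc}$ admit a ribbon structure?
\end{question}


\begin{thebibliography}{DMNO13}

\bibitem[AM08]{AM} D.~Adamovi\'c and A.~Milas, \emph{On the triplet vertex algebra $\W(p)$}, Adv. Math. 217 (2008).

\bibitem[BKLT00]{BKLT} Yu.~Bespalov, T.~Kerler, V.~Lyubashenko and V.~Turaev, \emph{Integrals for braided Hopf algebras}, J. Pure Appl. Algebra 148 (2000).

\bibitem[BEK99]{BEK} J.~B\"ockenhauer, D.~E.~Evans and Y.~Kawahigashi, \emph{On $\alpha$-induction, chiral generators and modular invariants for subfactors}, Comm. Math. Phys. 208 (1999).

\bibitem[CSZ25]{CSZ} K.~Coulembier, M.~Stroi\'nski and T.~Zorman, \emph{Simple algebras and exact module categories}, 2025.

\bibitem[CKM24]{CKM} T.~Creutzig, S.~Kanade and R.~McRae, \emph{Tensor categories for vertex operator superalgebra extensions}, Mem. Amer. Math. Soc. 295 (2024).

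\bibitem[CMSY24]{CMSY} T.~Creutzig, R.~McRae, K.~Shimizu and H.~Yadav, \emph{Commutative algebras in Grothendieck--Verdier categories, rigidity, and vertex operator algebras}, arXiv:2409.14618.

\bibitem[DMNO13]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013).

\bibitem[DN21]{DN} A.~Davydov and D.~Nikshych, \emph{Braided Picard groups and graded extensions of braided tensor categories}, Selecta Math. 27 (2021); arXiv:2006.08022.

\bibitem[DNRX26]{DNRX} C.~Dong, S.-H.~Ng, L.~Ren and F.~Xu, \emph{Categorical orbifold theory}, arXiv:2611.15630.

\bibitem[DGNO10]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010).

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

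\bibitem[ENO04]{ENO04} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{An analogue of Radford's $S^4$ formula for finite tensor categories}, Int. Math. Res. Not. (2004).

\bibitem[ENO10]{ENO10} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010).

\bibitem[GLM24]{GLM} C.~Galindo, S.~Lentner and S.~M\"oller, \emph{Modular $\bZ_2$-crossed Tambara--Yamagami-like categories for even groups}, arXiv:2411.12251.

\bibitem[HKL15]{HKL} Y.-Z.~Huang, A.~Kirillov Jr. and J.~Lepowsky, \emph{Braided tensor categories and extensions of vertex operator algebras}, Comm. Math. Phys. 337 (2015).

\bibitem[KR93]{KR} L.~H.~Kauffman and D.~E.~Radford, \emph{A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra}, J. Algebra 159 (1993).

\bibitem[KL01]{KL} T.~Kerler and V.~Lyubashenko, \emph{Non-semisimple topological quantum field theories for $3$-manifolds with corners}, Lecture Notes in Math. 1765, Springer, 2001.

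\bibitem[KO02]{KO} A.~Kirillov Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. 171 (2002).

\bibitem[LW23]{LW} R.~Laugwitz and C.~Walton, \emph{Constructing non-semisimple modular categories with local modules}, Comm. Math. Phys. 403 (2023); arXiv:2202.08644.

\bibitem[Lyu95]{Lyu} V.~Lyubashenko, \emph{Modular transformations for tensor categories}, J. Pure Appl. Algebra 98 (1995).

\bibitem[MW22]{MW} L.~M\"uller and L.~Woike, \emph{The distinguished invertible object as ribbon dualizing object in the Drinfeld center}, arXiv:2212.07910.

\bibitem[OU26]{OU} V.~Ostrik and A.~Utiralova, \emph{A non-semisimple Witt class}, arXiv:2602.10519.

\bibitem[Piv26]{NP} \emph{Pivotal and spherical structures on fusion categories}, preprint, arXiv:2612.20813.

\bibitem[RT90]{RT} N.~Reshetikhin and V.~Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990).

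\bibitem[Shi17]{Shi17} K.~Shimizu, \emph{On unimodular finite tensor categories}, Int. Math. Res. Not. (2017).

\bibitem[Shi19]{Shi19} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019); arXiv:1602.06534.

\bibitem[Shi23]{Shi23} K.~Shimizu, \emph{Ribbon structures of the Drinfeld center of a finite tensor category}, Kodai Math. J. 46 (2023).

\bibitem[SY24]{SY1} K.~Shimizu and H.~Yadav, \emph{Commutative exact algebras and modular tensor categories}, arXiv preprint, August 2024; cited in the revised version of 2026.

\bibitem[SY26a]{SY4} K.~Shimizu and H.~Yadav, \emph{Ribbon categories from ind-exact algebras: simple current case}, arXiv:2603.28215.

\bibitem[SY26b]{SY2} K.~Shimizu and H.~Yadav, \emph{Transparent subalgebras and local module categories}, arXiv:2608.19153.

\bibitem[SY26c]{SY3} K.~Shimizu and H.~Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

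\end{thebibliography}

\end{document}
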